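\documentclass[english,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Arbitrary quantum correlations at a macroscopic level using cat
states and time settings: the Kerr nonlinearity suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bell and bipartite Leggett-Garg tests in which each site holds
one field mode, the measurement setting is the time of evolution under
$H=\Omega\hat{n}^{k}$, and the final measurement only has to tell apart
macroscopically distinct coherent states. For $k=4$, Thenabadu and Reid
obtained the Clauser-Horne-Shimony-Holt value $2\sqrt{2}$ and the
Leggett-Garg value $\sqrt{2}$. We prove that for every $k\geq2$, including
the Kerr case $k=2$, such tests reproduce \emph{every} quantum correlation
to any accuracy, for any number of sites, settings and outcomes. The readout
noise may be proportional to the field amplitude. It follows that two Kerr
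oscillators can exclude deterministic macroscopic realism for all but an
arbitrarily small fraction of runs, and can exceed its bounds by an
arbitrarily large factor. The correlations remain consistent with weak
macroscopic realism. For $k=2$ the result survives a small fixed fraction of
photon loss at arbitrarily large amplitude. The tolerated fraction scales as
the inverse square of the separation between neighbouring coherent states,
and we show this scaling to be optimal. The general construction needs cat
states with very many components. Finally, we give a twelve-component Kerr
test with Leggett-Garg value $2/3+\sqrt{2/3}\approx1.483$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum mechanics predicts correlations between separated systems that no
local hidden variable theory can reproduce \cite{bell,brunner}. These
correlations tend to disappear when measurements are coarse-grained, unless
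a suitable nonclassical evolution precedes the readout \cite{kofler}. Those
that survive are relevant to the question of Leggett and Garg, of whether a
system always has a definite value for a macroscopic observable \cite{lg}.

Thenabadu and Reid examined this question using very restricted measurements
\cite{tr}. Each of two field modes evolves under $H=\Omega\hat{n}^{4}$ for a
chosen time, and is then found near one of two coherent states
$|\pm\alpha\rangle$. As $\alpha\rightarrow\infty$, they predict the
Clauser-Horne-Shimony-Holt (CHSH) value $2\sqrt{2}$ and the bipartite
Leggett-Garg value $\sqrt{2}$. This rules out \emph{deterministic macroscopic
realism} (dMR), but is compatible with \emph{weak macroscopic realism} (wMR).
They name the quartic interaction as the main obstacle to an experiment. An
earlier test based on the Kerr interaction $\Omega\hat{n}^{2}$ and
multi-component cat states gave the CHSH value $2.44$ \cite{time}. Later
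papers extended wMR to Einstein-Podolsky-Rosen and
Greenberger-Horne-Zeilinger arguments \cite{fulton,fulton2}.

Other proposals use more resources at the sites. Kerr evolution combined
with displacements rotates a cat-state qubit, and gives the value $2\sqrt{2}$
with coarse-grained detection \cite{stobinska,jeong}. Long sequences of Kerr
and Gaussian operations approximate any local unitary \cite{lloyd}. Homodyne
detection alone gives maximal CHSH and Mermin violations \cite{wenger,acin},
and recent studies cover other inequalities, grid states and photon counting
\cite{lopetegui,yang,erkilic}, but these measurements must resolve the
quantum noise. Gallego and Daki\'{c} violate Bell and Leggett-Garg
inequalities with collective measurements whose resolution is the square root
of the particle number \cite{gallego}. To our knowledge, it has remained open
\emph{which} correlations are possible when the Hamiltonian is fixed, time is
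the only setting, and the readout is macroscopic.

In this paper, we show that all quantum correlations are possible, for each
interaction $\Omega\hat{n}^{k}$ with $k\geq2$. This cannot be deduced from
universal control \cite{lloyd}, because the available unitaries form a
commuting one-parameter group. Instead, we place the description of the
desired measurements in the shared state and in the rule that assigns
outcomes to pointer positions. The central step is an encoding under which
any finite family of measurements is reproduced by reading each of a set of
qudits, without feed-forward, in one of two complementary bases. One
nonlinear evolution can select the bases of all these qudits at once.

We use several known tools. These are the fractional revivals of an
anharmonic oscillator \cite{yurke,miranowicz}, the factorisation of a finite
quantum system into systems of coprime dimensions \cite{schwinger}, the comb
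encoding of Gottesman, Kitaev and Preskill \cite{gkp}, and the loss tolerance
of rotation-symmetric states \cite{grimsmo}. Our first step, the
approximation of unitaries by permutations, is a version of an idea found in
Refs.~\cite{lax,lubotzky}.

\textbf{\emph{Layout of paper}}: Section II defines the tests and states the
result. In Section III we give the construction and its consequences for dMR
and wMR. Section IV presents Kerr tests with few components, and Section V
treats photon loss. We conclude in Section VI. The error estimates are proved
in the Appendix.

\section{Macroscopic Bell tests with time settings}

\subsection{The measurement}

There are $L$ separated sites, each holding one mode with boson operator
$\hat{a}$ and number operator $\hat{n}$. For integers $d\geq2$ and $R\geq1$,
we consider the $Rd$ coherent states with amplitudes
\begin{equation}
\alpha_{\ell}=\alpha e^{2\pi i\ell/Rd},\qquad\ell=0,\dots,Rd-1,
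\label{eq:ring}
\end{equation}
where $\alpha>0$. By a \emph{cat state} we mean a superposition of products
of these states, with one factor for each site. Neighbouring amplitudes are
separated by at least
\begin{equation}
\Delta=4\alpha/(Rd).
\end{equation}
The integer $R$ is only needed to treat loss, and can be set to $1$ on a
first reading.

A measurement has a unitary stage and a pointer stage. In the first, the mode
evolves according to
\begin{equation}
U(t)=e^{-i\Omega t\hat{n}^{k}}
\end{equation}
($\hbar=1$, $k$ a positive integer) for one of $m$ times $t_{1},\dots,t_{m}$.
The index $j$ of the time is the setting.

The pointer measurement $\hat{M}$ is a noisy heterodyne detection. For a
coherent state $|\beta\rangle$ it returns $z=\beta+\xi$, where $\xi$ is a
circular complex Gaussian variable with $\langle|\xi|^{2}\rangle=\sigma^{2}$.
The value $\sigma=1$ samples the $Q$ function, and $\sigma>1$ describes
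coarse-graining and detector inefficiency. One records only the label $\ell$
of the amplitude (\ref{eq:ring}) whose phase is closest to that of $z$. The
outcome is $a=f(\ell\bmod d)$, where the \emph{readout rule} $f$ may depend
on the site but not on the setting. We write
$P_{cat}(\mathbf{a}|\mathbf{j})$ for the probability of the outcomes
$\mathbf{a}=(a_{1},\dots,a_{L})$, given the settings
$\mathbf{j}=(j_{1},\dots,j_{L})$.

For $k=2$ we also allow photon loss before and during the unitary stage, with
overall transmission at least $\eta$. Loss gives the field a known mean phase
shift, which depends on the setting (Appendix C). This shift is subtracted
before $\ell$ is assigned. It is zero when $\eta=1$.

\subsection{Deterministic and weak macroscopic realism}

We use the premises of Ref.~\cite{tr}. According to dMR, the outcomes for all
$m$ settings at a site are fixed before the unitary stage, and are unaffected
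by the choices made at the other sites. The correlations allowed by dMR are
therefore those that satisfy all Bell inequalities.

According to wMR, the pointer has a definite value whenever the mode is in a
superposition of macroscopically distinct pointer states, as it is after the
unitary stage. An interaction at another site does not alter this value. No
value is assigned for a setting that has not been implemented.

\subsection{Summary of the result}

A \emph{quantum correlation} is a distribution
\begin{equation}
P(\mathbf{a}|\mathbf{j})=\langle\psi|P_{a_{1}|j_{1}}^{(1)}\otimes\dots\otimes
P_{a_{L}|j_{L}}^{(L)}|\psi\rangle,
\label{eq:target}
\end{equation}
where each site has a space $\mathbb{C}^{D}$ of some finite dimension. By
purification and Naimark's theorem, we may take the state to be pure and the
measurements to be projective. We label the outcomes by
$a\in\mathbb{Z}_{q}$ with $q$ prime, adding outcomes of zero probability if
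necessary. We prove the following.

\textbf{Result.} \emph{Let $k\geq2$, let $P$ be a quantum correlation, and
let $\epsilon>0$. There exist an integer $d$, times
$\tau_{j}\in(0,2\pi/\Omega)$ and readout rules with the following property.
For every $\alpha>0$ and $R\geq1$ there is a cat state such that the settings
$t_{j}=\tau_{j}/R^{k}$ give}
\begin{equation}
|P_{cat}(\mathbf{a}|\mathbf{j})-P(\mathbf{a}|\mathbf{j})|\leq
\epsilon+L\mathcal{E}
\label{eq:main}
\end{equation}
\emph{for all $\mathbf{a}$, $\mathbf{j}$ and $\sigma\geq1$, where}
\begin{equation}
\mathcal{E}=20\,e^{-\eta\Delta^{2}/16\sigma^{2}}
+16\,d^{4}(1-\eta)\Delta^{2}.
\label{eq:E}
\end{equation}
\emph{Here $0<\eta\leq1$ if $k=2$, and $\eta=1$ if $k>2$.}

The integer $d$ does not depend on $\alpha$. Taking $R=\eta=1$ and
$\alpha\rightarrow\infty$ thus gives the macroscopic limit of Ref.~\cite{tr}:
a fixed number of pointer states, all separated by distances proportional to
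$\alpha$. If the noise grows as $\sigma=c\alpha$, then
$\mathcal{E}=20e^{-1/c^{2}d^{2}}$, which is small for a small constant $c$.

The result is sharp in two respects. First, every $P_{cat}$ is itself a
quantum correlation, since a cat state has finite local dimension. The
closure of the set of macroscopic correlations is therefore \emph{equal} to
the closure of the quantum set. Second, the condition $k\geq2$ is necessary.
For $k=1$, $U(t)$ is a rotation of phase space, so that each setting amounts
to processing the result of one heterodyne measurement made at $t=0$. These
results serve as hidden variables, and the predictions satisfy dMR.

\section{Realising an arbitrary quantum correlation}

We work at one site at a time. We say that measurements $\{Q_{a|j}\}$
\emph{reproduce} measurements $\{P_{a|j}\}$ \emph{with error} $\delta$ if
there is an isometry $V$, the same for all settings, such that
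\begin{equation}
\|V^{\dagger}Q_{a|j}V-P_{a|j}\|\leq\delta
\label{eq:reproduce}
\end{equation}
in operator norm, for all $a$ and $j$. Errors add when isometries are
composed. If (\ref{eq:reproduce}) holds at each site, we can apply the
isometries to $|\psi\rangle$ and replace the factors in (\ref{eq:target}) one
by one. Each factor has norm at most $1$, so each probability changes by at
most $L\delta$. We now make four such replacements.

\subsection{Measurements as permutations}

Let $\omega=e^{2\pi i/q}$. The measurement $j$ determines the eigenvalue of
the unitary $O_{j}=\sum_{a}\omega^{a}P_{a|j}$, for which $O_{j}^{q}=1$ and
\begin{equation}
P_{a|j}=\frac{1}{q}\sum_{h\in\mathbb{Z}_{q}}\omega^{-ah}O_{j}^{h}.
\label{eq:proj}
\end{equation}
Given $D\times D$ unitary matrices $g_{1},\dots,g_{N_{0}}$, we define the
isometry
\begin{equation}
V_{j}|\chi\rangle=\frac{1}{\sqrt{qN_{0}}}\sum_{i=1}^{N_{0}}
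\sum_{h\in\mathbb{Z}_{q}}|i,h\rangle\otimes g_{i}O_{j}^{-h}|\chi\rangle.
\label{eq:Vj}
\end{equation}
The permutation $h\rightarrow h+1$ of the basis states turns
$V_{j}|\chi\rangle$ into $V_{j}O_{j}|\chi\rangle$. By (\ref{eq:proj}),
measuring the eigenvalue of this permutation reproduces the measurement $j$
exactly.

The isometry (\ref{eq:Vj}) depends on $j$. However, for a large random sample
$g_{i}$, the list of matrices $g_{i}O_{j}^{-h}$ covers the unitary group
almost uniformly, whatever the value of $j$. In Appendix A we show that for
any $\delta>0$ one can choose the $g_{i}$, and relabel the pairs $(i,h)$
separately for each $j$, so that $\|V_{j}-V_{1}\|\leq2\delta$.

We then use $V=V_{1}$ for all settings. It maps into a space with basis
$|v\rangle$, $v\in\Lambda$, where $\Lambda$ has $N=qDN_{0}$ elements. After
relabelling, the shift of $h$ becomes a permutation $\pi_{j}$ of $\Lambda$,
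all of whose cycles have length $q$. The eigenvalue measurements of the
operators $\hat{\pi}_{j}|v\rangle=|\pi_{j}v\rangle$ reproduce $\{P_{a|j}\}$
with error $4\delta$.

\subsection{Permutations from two complementary bases}

A qudit has the $Z$ basis $|s\rangle$, $s\in\mathbb{Z}_{q}$, and the $X$
basis $|\tilde{\xi}\rangle=q^{-1/2}\sum_{s}\omega^{-\xi s}|s\rangle$. We take
$m$ registers, each of $N+q$ qudits. For setting $j$, the qudits of register
$j$ are read in the $X$ basis and all other qudits in the $Z$ basis. We now
show that these measurements reproduce the measurements of the
$\hat{\pi}_{j}$ \emph{exactly}.

Reading a register in the $X$ basis gives the eigenvalue of every translation
of that register: the translation $|s\rangle\rightarrow|s+u\rangle$, with
$s,u\in\mathbb{Z}_{q}^{N+q}$, has the value $\omega^{\xi\cdot u}$ for the
outcome $\xi$. We therefore seek an encoding in which $\pi_{j}$ acts as a
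translation of register $j$, by an amount that is recorded in the other
registers.

We identify $\mathbb{Z}_{q}^{N+q}$ with the commutative algebra $\mathcal{A}$
of polynomials over $\mathbb{Z}_{q}$ in the variables
$w,y_{1},\dots,y_{N/q}$, subject to
\begin{equation}
w^{q}=0,\qquad y_{b}y_{b'}=0\ \ \text{for all }b,b'.
\end{equation}
The qudits hold the coefficients of the $N+q$ monomials $w^{r}$ and
$y_{b}w^{r}$, $0\leq r<q$. For a given $j$, we write the points of $\Lambda$
as $v=(b,h)$, where $b$ labels the cycles of $\pi_{j}$ and
$\pi_{j}(b,h)=(b,h+1)$. We put
\begin{equation}
\lambda_{j}(v)=1+hw+y_{b},
\end{equation}
so that $\lambda_{j}(\pi_{j}v)=\lambda_{j}(v)+w$. Because $q$ is prime,
$\lambda_{j}(v)^{q}=1+h^{q}w^{q}+y_{b}^{q}=1$. Hence
\begin{equation}
\phi_{j}(c)=\prod_{v\in\Lambda}\lambda_{j}(v)^{c_{v}}
\end{equation}
is well defined for $c\in\mathbb{Z}_{q}^{\Lambda}$, and
$\phi_{j}(c+c')=\phi_{j}(c)\phi_{j}(c')$. Writing $e_{v}$ for the unit
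vectors of $\mathbb{Z}_{q}^{\Lambda}$, we obtain
\begin{equation}
\phi_{j}(c+e_{\pi_{j}v})=\phi_{j}(c+e_{v})+w\,\phi_{j}(c).
\label{eq:key}
\end{equation}
The increment $w\phi_{j}(c)$ is independent of $v$.

The map $\phi_{j}$ is one-to-one. To see this, we expand it to first order in
the $y_{b}$, which is exact:
\begin{equation}
\phi_{j}(c)=\prod_{b,h}(1+hw)^{c_{b,h}}
\Bigl[1+\sum_{b,h}\frac{c_{b,h}\,y_{b}}{1+hw}\Bigr].
\end{equation}
Suppose $\phi_{j}(c)=1$. The product in front is invertible, so
$\sum_{h}c_{b,h}(1+hw)^{-1}=0$ for each $b$. Since
$(1+hw)^{-1}=\sum_{r<q}(-hw)^{r}$, this means that
$\sum_{h}c_{b,h}h^{r}=0$ for $r=0,\dots,q-1$ (with $0^{0}=1$). The
Vandermonde matrix $(h^{r})$ is invertible over $\mathbb{Z}_{q}$, and so
$c=0$.

We now divide $e_{v}$ into $m$ additive shares, as in classical secret
sharing, and store the share $c_{j}$ in register $j$ as $\phi_{j}(c_{j})$:
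\begin{equation}
W|v\rangle=q^{-N(m-1)/2}\!\!\sum_{c_{1}+\dots+c_{m}=e_{v}}
\bigotimes_{j=1}^{m}|\phi_{j}(c_{j})\rangle.
\label{eq:W}
\end{equation}
Different values of $v$ involve disjoint sets of basis states, so $W$ is an
isometry.

For setting $j$, the $Z$ measurements reveal the shares $c_{i}$, $i\neq j$,
and hence $c=-\sum_{i\neq j}c_{i}$. The $X$ measurements give $\xi$. We take
the outcome to be
\begin{equation}
a=\xi\cdot[w\,\phi_{j}(c)]\bmod q,
\label{eq:decode}
\end{equation}
and put $a=0$ for $Z$ results that do not occur in (\ref{eq:W}). This
measures the unitary $O_{j}'$ that translates register $j$ by
$w\phi_{j}(c)$, controlled by the other registers. In each term of
(\ref{eq:W}), register $j$ holds $\phi_{j}(c+e_{v})$. By (\ref{eq:key}), the
translation changes this to $\phi_{j}(c+e_{\pi_{j}v})$, which gives the
corresponding term of $W|\pi_{j}v\rangle$. Thus
\begin{equation}
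O_{j}'W=W\hat{\pi}_{j}
\end{equation}
for every $j$. The analogue of (\ref{eq:proj}) gives the same relation for
the projectors, and the error of this step is zero.

We note that the setting determines which basis is used. This lies outside
the model of Ref.~\cite{shalit}, in which Clifford strategies have a local
description.

\subsection{Complementary bases via a nonlinear medium}

Next we show how a single time selects these bases. Let $\mathbb{C}^{d}$ have
the pointer basis $|\ell\rangle$, $\ell\in\mathbb{Z}_{d}$, and the Fourier
basis $|\nu\rangle_{F}=d^{-1/2}\sum_{\ell}e^{-2\pi i\nu\ell/d}|\ell\rangle$.
We map this space into the field mode by
\begin{equation}
T|\ell\rangle=\frac{1}{\sqrt{R}}\sum_{r=0}^{R-1}|\alpha_{\ell+dr}\rangle.
\label{eq:T}
\end{equation}
On expanding the coherent states, we see that $T|\nu\rangle_{F}$ is nonzero
and contains only photon numbers $n=Rn'$ with $n'\equiv\nu\pmod{d}$. These
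$d$ vectors are orthogonal. Normalising each of them defines the isometry
$\tilde{T}=T(T^{\dagger}T)^{-1/2}$.

Suppose that $e^{-i\Omega\tau\nu^{k}}$ depends only on $\nu\bmod d$. Then, for
all $\alpha$,
\begin{equation}
U(\tau/R^{k})\,\tilde{T}=\tilde{T}K(\tau),
\label{eq:intertwine}
\end{equation}
where $K(\tau)|\nu\rangle_{F}=e^{-i\Omega\tau\nu^{k}}|\nu\rangle_{F}$. At such
times a cat state is again a cat state.

We assign to each of the $m(N+q)$ qudits $e$ its own prime $p_{e}\geq p_{0}$,
where $p_{0}>\max(k,2q)$, and choose
\begin{equation}
d=\prod_{e}p_{e}^{3},\qquad
\tau_{j}=\frac{2\pi}{\Omega}\sum_{e\in\text{register }j}\frac{1}{p_{e}^{3}}.
\label{eq:times}
\end{equation}
These times satisfy the periodicity condition, and $\Omega\tau_{j}<2\pi$. By
the Chinese remainder theorem, each $\ell$ can be written uniquely as
$\ell/d\equiv\sum_{e}\ell_{e}/p_{e}^{3}\pmod{1}$, with
$\ell_{e}\in\mathbb{Z}_{p_{e}^{3}}$. This identifies $\mathbb{C}^{d}$ with a
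tensor product of \emph{cells} of dimensions $p_{e}^{3}$, and
$|\nu\rangle_{F}$ with the product of the states
$|\nu\bmod p_{e}^{3}\rangle_{F}$. The pointer $\ell$ displays all the
$\ell_{e}$. The evolution $K(\tau_{j})$ applies
\begin{equation}
K_{e}|\nu\rangle_{F}=e^{-2\pi i\nu^{k}/p_{e}^{3}}|\nu\rangle_{F}
\label{eq:cell}
\end{equation}
to each cell of register $j$, and leaves all other cells unchanged.

In Appendix B we embed one qudit in each cell, by an isometry $J_{e}$ with
two properties.

(i) If $K_{e}$ is not applied, then $\ell_{e}\equiv0\pmod{p_{e}}$, and
$\ell_{e}$ gives the $Z$ value of the qudit with certainty.

(ii) If $K_{e}$ is applied, then $\ell_{e}\equiv-k\pmod{p_{e}}$, and
$\ell_{e}$ identifies each $X$ basis state with an error probability of at
most $4q/p_{e}$.

The readout rule is now fixed. From the residues $\ell_{e}\bmod p_{e}$, it
finds which register has been transformed. It then extracts the $Z$ and $X$
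values and returns (\ref{eq:decode}). For pointer values that fit no setting,
it returns $0$. Let $\Pi_{a}$ project onto the states $|\ell\rangle$ with
$f(\ell)=a$. As shown in Appendix B, the measurements
$K(\tau_{j})^{\dagger}\Pi_{a}K(\tau_{j})$ reproduce those of Section III.B,
through $J=\bigotimes_{e}J_{e}$, with error $6q(N+q)/\sqrt{p_{0}}$.

\subsection{Macroscopic Bell violations}

It remains to replace the ideal pointer by the actual one. In Appendix C we
show that the measurements of Section II.A reproduce
$K(\tau_{j})^{\dagger}\Pi_{a}K(\tau_{j})$, through $\tilde{T}$, with error
$\mathcal{E}$. The required cat state is
\begin{equation}
|\psi_{cat}\rangle=\bigotimes_{\text{sites}}(\tilde{T}JWV)\,|\psi\rangle.
\end{equation}
The number $N$ depends only on $D$, $m$, $q$ and $\delta$, so the same $d$
and $\tau_{j}$ can be used at all sites. Adding the errors gives
\begin{equation}
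|P_{cat}-P|\leq L\Bigl[4\delta+\frac{6q(N+q)}{\sqrt{p_{0}}}
+\mathcal{E}\Bigr].
\end{equation}
We take $\delta=\epsilon/8L$, and then take $p_{0}$ large enough that the
second term in the bracket is at most $\epsilon/2L$. This proves
(\ref{eq:main}).

Hence the quantum supremum of \emph{every} Bell inequality is approached at a
macroscopic level using Kerr time settings. Two cases show how much stronger
the violations become.

First, one may suppose that dMR holds in only a fraction $F$ of the runs,
chosen independently of the settings \cite{epr2}. The CHSH value $2\sqrt{2}$
requires $2\sqrt{2}\leq2F+4(1-F)$, which gives $F\leq2-\sqrt{2}\approx0.59$.
The two-site magic square game is won with certainty by a quantum strategy,
and with probability at most $8/9$ by a local one \cite{aravind,cleve}. A
winning probability $P_{win}$ then requires $F\leq9(1-P_{win})$. By
(\ref{eq:main}), two Kerr oscillators make this bound arbitrarily small.

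Second, for arbitrarily large $D$ there are two-site games in which a quantum
strategy of local dimension $D$ exceeds the best local winning probability by
a factor of order $D/\log^{2}D$ \cite{buhrman}. By (\ref{eq:main}), the
factor by which two Kerr oscillators can violate a bound of dMR is unlimited.

\subsection{Conclusions}

Although dMR fails by the largest margin that quantum mechanics allows, none
of these correlations contradicts wMR. We take $R=\eta=1$ and
$\alpha\rightarrow\infty$, so that each mode is described by
$\mathbb{C}^{d}$. At $t=0$, hidden pointer values for the $L$ sites are drawn
from the Born distribution. When a site completes its unitary stage, the
values at the other sites are kept. The value at that site is redrawn from
the new Born distribution, conditioned on the other values.

A local unitary does not change the marginal distribution at the other sites.
The conditional distribution is therefore defined, and the updated values
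again follow the Born distribution. By induction, the model gives the correct
final statistics. Each pointer has a definite value before and after its
unitary stage, and no distant interaction changes that value.

This is a model of a known type \cite{beables,aaronson}, with the update rule
of Ref.~\cite{bravyi}. It requires an ordering of the interactions, and its
updates are nonlocal. It confirms, for the whole quantum set, the proposal of
Ref.~\cite{tr} that the violations can be attributed to the unitary stage.

\section{Bipartite Leggett-Garg tests using a Kerr medium}

Let the outcomes be spins $S_{j}=\pm1$ at the times $t_{1}<t_{2}<t_{3}$, and
let the spins at two sites $A$ and $B$ agree at equal times. The bipartite
Leggett-Garg inequality of Ref.~\cite{tr} is $B_{lg}\leq1$, where
\begin{equation}
B_{lg}=\langle S_{1}^{(B)}S_{2}^{(A)}\rangle
+\langle S_{2}^{(B)}S_{3}^{(A)}\rangle
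-\langle S_{1}^{(B)}S_{3}^{(A)}\rangle.
\end{equation}
For imperfect agreement, the CHSH inequality replaces the bound $1$ by
$2-\langle S_{2}^{(B)}S_{2}^{(A)}\rangle$.

With perfect agreement, the unit vectors
$u_{j}=\hat{S}_{j}^{(A)}|\psi\rangle=\hat{S}_{j}^{(B)}|\psi\rangle$ satisfy
$\|u_{1}-u_{2}+u_{3}\|^{2}=3-2B_{lg}$. This gives the familiar quantum limit
$3/2$, which is attained by a Bell state with spin directions $60^{\circ}$
apart. Our result shows that Kerr evolution approaches this limit, together
with perfect agreement. The times (\ref{eq:times}) are in increasing order if
the primes are assigned to the registers in decreasing order. We now show
that much smaller cat states already come close.

\subsection{Qubits from small cells}

We take $k=2$ and cells of dimension $p=2$, $3$ or $4$, with
$\Omega\tau=\pi/2$, $2\pi/3$ or $\pi/4$ respectively. In each case
$e^{-i\Omega\tau\nu^{2}}$ has period $p$, and evaluating the $p$-term Gauss
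sums shows that all pointer components of
$|u\rangle=K(\tau)^{\dagger}|0\rangle$ have modulus $p^{-1/2}$. We can
therefore write
\begin{equation}
|u\rangle=\sqrt{1/p}\,|\!\uparrow\rangle+\sqrt{1-1/p}\,|\!\downarrow\rangle,
\end{equation}
where $|\!\uparrow\rangle$ is $|0\rangle$ up to a phase and
$|\!\downarrow\rangle$ is a unit vector orthogonal to it. For $p=3$ this is
essentially the qubit of Ref.~\cite{time}. The pointer observable
$Z=2|0\rangle\langle0|-1$ acts on the qubit as $\sigma_{z}$, and
$K^{\dagger}ZK=2|u\rangle\langle u|-1$ acts as
\begin{equation}
\Bigl(\frac{2}{p}-1\Bigr)\sigma_{z}+\frac{2\sqrt{p-1}}{p}\,\sigma_{x}.
\label{eq:small}
\end{equation}

For $d=p=2$, the times $0$ and $\pi/2\Omega$ measure $\sigma_{z}$ and
$\sigma_{x}$. The CHSH operator
$\sigma_{z}\otimes(\sigma_{z}-\sigma_{x})
+\sigma_{x}\otimes(\sigma_{z}+\sigma_{x})$ has the eigenvalue $2\sqrt{2}$, so
a superposition of the four states $|\pm\alpha\rangle|\pm\alpha\rangle$ gives
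this value with Kerr media. This elementary case just transfers the $\pi/8$
rotation of Ref.~\cite{tr} to the source.

\subsection{A twelve-component test}

We take $d=12$ and write $\ell\equiv3\ell_{1}+4\ell_{2}$, with
$\ell_{1}\in\mathbb{Z}_{4}$ and $\ell_{2}\in\mathbb{Z}_{3}$. The times are
\begin{equation}
\tau_{1}=0,\qquad\tau_{2}=\pi/4\Omega,\qquad\tau_{3}=2\pi/3\Omega.
\end{equation}
The second acts only on cell $1$, and the third only on cell $2$. The readout
is $Z\otimes Z$, which equals $-1$ for $\ell=3,4,6,8,9$ and $+1$ otherwise.
We define
\begin{equation}
|\bar{0}\rangle=\frac{|\!\uparrow\uparrow\rangle+|\!\downarrow\downarrow\rangle}{\sqrt{2}},
\qquad
|\bar{1}\rangle=\frac{|\!\downarrow\uparrow\rangle-|\!\uparrow\downarrow\rangle}{\sqrt{2}}.
\end{equation}
On the span of these states, $\sigma_{z}\otimes\sigma_{z}$,
$\sigma_{x}\otimes\sigma_{z}$ and $\sigma_{z}\otimes\sigma_{x}$ act as the
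Pauli matrices $\bar{\sigma}_{z}$, $\bar{\sigma}_{x}$ and
$-\bar{\sigma}_{x}$. By (\ref{eq:small}), the three settings measure
\begin{equation}
\bar{\sigma}_{z},\quad
-\frac{1}{2}\bar{\sigma}_{z}+\frac{\sqrt{3}}{2}\bar{\sigma}_{x},\quad
-\frac{1}{3}\bar{\sigma}_{z}-\frac{2\sqrt{2}}{3}\bar{\sigma}_{x}.
\end{equation}
The two sites share the image under $\tilde{T}\otimes\tilde{T}$ of
$(|\bar{0}\rangle|\bar{0}\rangle+|\bar{1}\rangle|\bar{1}\rangle)/\sqrt{2}$.
For ideal pointers, the correlation $E_{ij}$ for settings $i$ and $j$ is the
scalar product of the two spin directions. Thus $E_{jj}=1$, $E_{12}=-1/2$,
$E_{13}=-1/3$ and $E_{23}=1/6-\sqrt{2/3}$. Defining $S_{2}$ as minus the
readout at both sites, we find
\begin{equation}
B_{lg}=-(E_{12}+E_{23}+E_{13})=\frac{2}{3}+\sqrt{\frac{2}{3}}.
\end{equation}
This is $1.483$, compared with $1.414$ for the quartic test \cite{tr,fulton}.
Appendix C applies here also, so that for the actual pointers each
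probability is within $2\mathcal{E}$ of its ideal value.

\section{Photon loss}

Loss multiplies the coherence between $|\alpha\rangle$ and $|-\alpha\rangle$
by $e^{-2(1-\eta)\alpha^{2}}$ \cite{walls}. A test using two components
therefore requires that no more than about one photon is lost.

The Kerr tests with $R>1$ are not limited in this way. Each lost photon
rotates the final field by an angle of at most $2\Omega t_{j}$, which is of
order $R^{-2}$, while the angle between pointer states is of order $R^{-1}$.
As a result, the bound (\ref{eq:E}) depends on $\alpha$ and $R$ only through
$\Delta$. Suppose we fix $\Delta$, as large as we wish, and then fix
$1-\eta>0$ small enough that $\mathcal{E}$ is small. The same accuracy then
holds for all the amplitudes $\alpha=Rd\Delta/4$. The mean number of lost
photons grows as $R^{2}$.

The restriction on $(1-\eta)\Delta^{2}$ cannot be removed. Suppose a fraction
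$1-\eta$ of each mode is lost before it reaches its site. In Appendix D we
show that, for \emph{any} cat state and \emph{any} subsequent local
measurements, there is a correlation $P_{dMR}$ consistent with dMR such that
\begin{equation}
|P_{cat}-P_{dMR}|\leq16L\,e^{-(1-\eta)\Delta^{2}/2}.
\label{eq:classical}
\end{equation}
For well-resolved pointers ($\Delta/\sigma\rightarrow\infty$) there are thus
two limits. If $(1-\eta)\Delta^{2}\rightarrow0$, every quantum correlation
can be approached. If $(1-\eta)\Delta^{2}\rightarrow\infty$, only the
correlations of dMR remain. The scaling $1-\eta\sim\Delta^{-2}$ is therefore
optimal. We do not claim that the prefactor $d^{4}$ is optimal.

\section{Conclusion}

In this paper, we have determined the correlations that can be obtained from
cat states when each site has only a fixed interaction $\Omega\hat{n}^{k}$, a
choice of time, and a macroscopic pointer. For $k=1$ they satisfy
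deterministic macroscopic realism. For every $k\geq2$ they are dense in the
set of all quantum correlations. The violations found for $k=4$ in
Ref.~\cite{tr} correspond to particular points of this set. All of it is
accessible with a Kerr medium, and all of it is consistent with weak
macroscopic realism.

The result has limitations. The pointer must resolve more than two states.
Some increase is unavoidable, since qubits do not give all quantum
correlations \cite{dimension}, but the value of $d$ in (\ref{eq:times}) is far
too large for an experiment. The tolerated noise and loss, as fractions, are
correspondingly small. We have also assumed exact interaction times, and the
precision required of a nonlinear evolution is known to increase with the
amplitude \cite{wang}. The smallest $d$ for a given correlation and accuracy
remains an open question.

Finally, the tests of Section IV are the natural candidates for an
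experiment. Kerr evolution into multi-component cat states has been observed
for microwave fields \cite{kirchmair}, and methods to generate entangled
many-component cat states have been proposed \cite{boon}. We have not given a
preparation scheme for the particular superpositions needed here.

\begin{widetext}

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Matching the isometries}

We divide the compact group $U(D)$ into a finite number $C$ of measurable
regions, each of diameter at most $\delta$ in operator norm. Let $\mu(r)$ be
the Haar probability of region $r$. We draw $g_{1},\dots,g_{N_{0}}$
independently from the Haar distribution, with
$N_{0}=\lceil m^{2}C/\delta^{4}\rceil$. Let $\mu_{j}(r)$ be the fraction of
the $qN_{0}$ matrices $g_{i}O_{j}^{-h}$ that lie in region $r$.

For fixed $j$ and $h$, the $N_{0}$ matrices are independent and Haar
distributed. The fraction of them in region $r$ has mean $\mu(r)$ and
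variance at most $\mu(r)/N_{0}$. Averaging over $h$ and using the
Cauchy-Schwarz inequality gives
\begin{equation}
\Bigl\langle\sum_{j}\sum_{r}|\mu_{j}(r)-\mu(r)|\Bigr\rangle
\leq m\sum_{r}\sqrt{\mu(r)/N_{0}}\leq m\sqrt{C/N_{0}}\leq\delta^{2}.
\end{equation}
We fix a sample for which the double sum is at most $\delta^{2}$.

For each $j\neq1$, we pair the entries of list $j$ with entries of list $1$
in the same region, as far as possible, and pair the rest arbitrarily. The
fraction paired arbitrarily is
$\frac{1}{2}\sum_{r}|\mu_{j}(r)-\mu_{1}(r)|\leq\delta^{2}/2$. Each entry of
list $j$ is given the label of its partner. Two unitaries differ in norm by
at most $2$, so that
\begin{equation}
\|V_{j}-V_{1}\|^{2}\leq\frac{1}{qN_{0}}\sum_{\text{pairs }(g,g')}\|g-g'\|^{2}
\leq\delta^{2}+4\cdot\frac{\delta^{2}}{2}<(2\delta)^{2}.
\end{equation}
If $Q_{a|j}$ is the spectral projector of $\hat{\pi}_{j}$ for the eigenvalue
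$\omega^{a}$, then $V_{j}^{\dagger}Q_{a|j}V_{j}=P_{a|j}$. Hence
$\|V_{1}^{\dagger}Q_{a|j}V_{1}-P_{a|j}\|\leq2\|V_{j}-V_{1}\|\leq4\delta$.

\subsection{A qudit in a single cell}

We drop the index $e$, and write $e_{p}(x)=e^{2\pi ix/p}$. The shift
$\Gamma|\ell\rangle=|\ell+1\rangle$ on $\mathbb{C}^{p^{3}}$ has the
eigenvalue $e^{2\pi i\nu/p^{3}}$ on $|\nu\rangle_{F}$. We define $p$
orthonormal states
\begin{equation}
|x\rangle_{c}=\frac{1}{\sqrt{p}}
\sum_{y\in\mathbb{Z}_{p^{2}},\ y\equiv x\ (\mathrm{mod}\ p)}
e^{-2\pi iy/p^{2}}\,|\ell=py\rangle,\qquad x\in\mathbb{Z}_{p}.
\end{equation}
The operator $Y=e^{-2\pi i/p^{2}}\Gamma^{p}$ satisfies
$Y|x\rangle_{c}=|x+1\rangle_{c}$, and has the eigenvalue
$e^{2\pi i(\nu-1)/p^{2}}$ on $|\nu\rangle_{F}$. Since $Y^{p}=1$ on the states
$|x\rangle_{c}$, they contain only components with $\nu=1+p\nu'$, for which
$Y=e_{p}(\nu')$. For these components the binomial theorem gives
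\begin{equation}
\nu^{k}\equiv1+k(\nu-1)+k_{2}\,p^{2}\nu'^{2}\pmod{p^{3}},
\qquad k_{2}=k(k-1)/2.
\end{equation}
Up to a constant phase, the operator (\ref{eq:cell}) is therefore
$\Gamma^{-k}e_{p}(-k_{2}\nu'^{2})$. Because $p$ is an odd prime and
$p>k\geq2$, it divides neither $k$ nor $4k_{2}$. Let $\kappa$ be the inverse
of $4k_{2}$ modulo $p$. Completing the square in the Fourier coefficients,
and using that a quadratic Gauss sum has modulus $\sqrt{p}$, we obtain
$e_{p}(-k_{2}\nu'^{2})=\gamma_{0}\,p^{-1/2}\sum_{r}e_{p}(\kappa r^{2})\,e_{p}(r\nu')$
with $|\gamma_{0}|=1$. Hence, up to a constant phase,
\begin{equation}
K|x\rangle_{c}=\frac{1}{\sqrt{p}}\sum_{x'\in\mathbb{Z}_{p}}
e_{p}\bigl(\kappa(x'-x)^{2}\bigr)\,\Gamma^{-k}|x'\rangle_{c}.
\label{eq:chirp}
\end{equation}
Without $K$, the pointer satisfies $\ell\equiv0\pmod{p}$ and gives
$x=(\ell/p)\bmod p$. After $K$, it satisfies $\ell\equiv-k\not\equiv0$ and
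gives $x'=[(\ell+k)/p]\bmod p$.

Let $p'=q\lfloor p/q\rfloor$. Then $p'>p/2$, since $p>2q$. We embed the qudit
by
\begin{equation}
J|s\rangle=\sqrt{\frac{q}{p'}}
\sum_{0\leq x<p',\ x\equiv s\ (\mathrm{mod}\ q)}
e_{p}(-\kappa x^{2})\,|x\rangle_{c}.
\end{equation}
The $Z$ value is $x\bmod q$, which proves (i).

For the state $KJ|\tilde{\xi}\rangle$, Eq.~(\ref{eq:chirp}) gives the
probability of $x'$ as
\begin{equation}
\frac{1}{pp'}\Bigl|\sum_{x=0}^{p'-1}e^{2\pi ix\vartheta}\Bigr|^{2}
\leq\frac{1}{4pp'\vartheta^{2}},\qquad
\vartheta\equiv-\frac{2\kappa x'}{p}-\frac{\xi}{q}\pmod{1},
\quad|\vartheta|\leq\frac{1}{2}.
\end{equation}
We take the $X$ value to be that $\xi'$ for which $\xi'/q$ is closest to
$-2\kappa x'/p$, modulo $1$. An error requires $|\vartheta|\geq1/2q$. As $x'$
varies, $\vartheta$ takes distinct values spaced by $1/p$. The error
probability is thus at most
\begin{equation}
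\frac{2}{4pp'}\sum_{r=0}^{\infty}\Bigl(\frac{1}{2q}+\frac{r}{p}\Bigr)^{-2}
\leq\frac{4q^{2}+2pq}{2pp'}\leq\frac{4q}{p},
\end{equation}
where the terms with $r\geq1$ are bounded by an integral. This proves (ii).

It remains to combine the cells. For a transformed cell, let $F_{\xi}$ be the
projectors describing $K$ followed by the reading of the $X$ value. Pointer
values that do not occur are assigned to $\xi=0$. The actual and ideal
measurements are described by the isometries
\begin{equation}
A=\sum_{\xi}|\xi\rangle\otimes F_{\xi}J,\qquad
A_{0}=\sum_{\xi}|\xi\rangle\otimes J|\tilde{\xi}\rangle\langle\tilde{\xi}|,
\end{equation}
where the first factor records the value. We have
$\|(A-A_{0})|\tilde{\xi}\rangle\|^{2}
=2-2\langle\tilde{\xi}|J^{\dagger}F_{\xi}J|\tilde{\xi}\rangle\leq8q/p$.
Summing over $\xi$ gives $\|A-A_{0}\|\leq q\sqrt{8/p}$. For the other cells,
the corresponding isometries are equal by (i). The actual and ideal tensor
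products over all cells therefore differ in norm by at most
$(N+q)\,q\sqrt{8/p_{0}}$.

The readout rule identifies $j$ with certainty on the encoded states. The
actual and ideal operators for an outcome $a$ are then obtained by
compressing the same projector on the records with these two tensor products.
They differ by at most $2(N+q)\,q\sqrt{8/p_{0}}\leq6q(N+q)/\sqrt{p_{0}}$.

\subsection{Finite amplitudes, noise and loss}

The following holds for any $d\geq2$, any readout rule, and any time
$t=\tau/R^{k}$ that satisfies (\ref{eq:intertwine}) with
$0\leq\Omega\tau\leq2\pi$. Since $\mathcal{E}$ decreases with $\eta$, we may
take $\eta$ to be the actual transmission for this setting. We put
$\zeta=\mathcal{E}/4$. If $\zeta\geq1/4$ there is nothing to prove. We
therefore assume $\zeta<1/4$, which implies $\eta\Delta^{2}>4$.

Loss is described by
$\dot{\rho}=-i[H,\rho]+\gamma(\hat{a}\rho\hat{a}^{\dagger}
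-\frac{1}{2}\{\hat{n},\rho\})$, with $\eta=\exp(-\int\gamma\,dt)$. Loss in
transit corresponds to an initial interval with $H=0$. We expand the solution
according to the record of emission times. For $k=2$,
\begin{equation}
U(s)\,\hat{a}=\hat{a}\,e^{i\Omega s(2\hat{n}-1)}U(s),\qquad
\hat{a}\,e^{i\theta\hat{n}}=e^{i\theta}e^{i\theta\hat{n}}\hat{a}.
\end{equation}
Up to a phase, the Kraus operator of a record is therefore
$e^{i\theta\hat{n}}B\,U(t)$. Here $B$ is the Kraus operator of the same
record for $H=0$, and $\theta=2\Omega\sum_{i}s_{i}$, where $s_{i}\in[0,t]$ is
the interaction time that remains after emission $i$.

The operator $B$ maps $|\alpha_{\ell}\rangle$ to
$|\sqrt{\eta}\,\alpha_{\ell}\rangle$ times a scalar. The squared modulus of
this scalar is independent of $\ell$. It is the probability density of the
record for a Poisson process with mean number of events $(1-\eta)\alpha^{2}$.
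Let $\bar{\theta}$ be the mean of $\theta$ for this process. This is the
phase shift subtracted in Section II.A. The remainder
$\varphi=\theta-\bar{\theta}$ has the variance of a Poisson sum whose terms
are at most $2\Omega t\leq4\pi/R^{2}$. Hence
$\langle\varphi^{2}\rangle\leq16\pi^{2}(1-\eta)\alpha^{2}/R^{4}$, and
Chebyshev's inequality gives
\begin{equation}
\mathrm{Prob}\Bigl(|\varphi|>\frac{\pi}{2Rd}\Bigr)
\leq\frac{64\,d^{2}(1-\eta)\alpha^{2}}{R^{2}}=4d^{4}(1-\eta)\Delta^{2}.
\label{eq:cheb}
\end{equation}
For $\eta=1$ and any $k$, we simply have $B=1$ and $\varphi=0$.

The detector registers the outcome $a$ through an operator
$E=\pi^{-1}\int\chi(z)|z\rangle\langle z|\,d^{2}z$, where $0\leq\chi\leq1$
includes the added noise. The whole measurement is described by
$U(t)^{\dagger}\mathcal{F}U(t)$, where $\mathcal{F}$ is the sum over records
of $B^{\dagger}e^{-i\varphi\hat{n}}Ee^{i\varphi\hat{n}}B$. We now estimate the
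$Rd\times Rd$ matrix
$\mathcal{F}_{\ell\ell'}=\langle\alpha_{\ell}|\mathcal{F}|\alpha_{\ell'}\rangle$.

The diagonal element is the probability of the outcome $a$ for the component
$\ell$. If $|\varphi|\leq\pi/2Rd$, the final amplitude lies at a distance of
at least $\sqrt{\eta}\,\alpha\sin(\pi/2Rd)\geq\sqrt{\eta}\,\Delta/4$ from the
boundary of the phase sector $\ell$. The noise exceeds
$\sqrt{\eta}\,\Delta/4$ with probability $e^{-\eta\Delta^{2}/16\sigma^{2}}$.
Using (\ref{eq:cheb}), $\mathcal{F}_{\ell\ell}$ differs from its ideal value,
$0$ or $1$, by at most
$e^{-\eta\Delta^{2}/16\sigma^{2}}+4d^{4}(1-\eta)\Delta^{2}$.

For the other elements, we use that any two coherent states satisfy
\begin{equation}
|\langle\beta|E|\beta'\rangle|\leq\frac{1}{\pi}\int
e^{-|z-\beta|^{2}/2-|z-\beta'|^{2}/2}\,d^{2}z=e^{-|\beta-\beta'|^{2}/4}.
\end{equation}
If $\ell$ and $\ell'$ are $r\leq Rd/2$ steps apart on the circle, then
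$|\alpha_{\ell}-\alpha_{\ell'}|=2\alpha\sin(\pi r/Rd)\geq r\Delta$, and so
$|\mathcal{F}_{\ell\ell'}|\leq e^{-\eta r^{2}\Delta^{2}/4}$. The off-diagonal
moduli in any row sum to at most
$2\sum_{r\geq1}e^{-\eta r^{2}\Delta^{2}/4}\leq4e^{-\eta\Delta^{2}/4}$.

The norm of a Hermitian matrix is at most its largest absolute row sum. Since
$\sigma\geq1$, the matrix $\mathcal{F}_{\ell\ell'}$ is within $\zeta$ of the
projector onto the labels with $f(\ell\bmod d)=a$. Compressing with the
isometry $|\ell\rangle\rightarrow R^{-1/2}\sum_{r}|\ell+dr\rangle$ of
(\ref{eq:T}) gives $\|T^{\dagger}\mathcal{F}T-\Pi_{a}\|\leq\zeta$. The case
$\chi=1$ gives $\|G-1\|\leq\zeta$ for $G=T^{\dagger}T$.

Finally,
$T^{\dagger}\mathcal{F}T=G^{1/2}(\tilde{T}^{\dagger}\mathcal{F}\tilde{T})G^{1/2}$,
where the middle factor has norm at most $1$ and $\|G^{1/2}-1\|\leq\zeta$.
Thus
\begin{equation}
\|\tilde{T}^{\dagger}\mathcal{F}\tilde{T}-\Pi_{a}\|
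\leq\zeta+\|G^{1/2}-1\|\,(\|G^{1/2}\|+1)\leq4\zeta=\mathcal{E}.
\label{eq:normalise}
\end{equation}
Together with (\ref{eq:intertwine}), this shows that
$U(t)^{\dagger}\mathcal{F}U(t)$ reproduces $K(\tau)^{\dagger}\Pi_{a}K(\tau)$
with error $\mathcal{E}$.

\subsection{Classical regime for strong loss}

Let $E$ be the operator for an outcome of any measurement made after the
loss. Referred to the input, its matrix between the states (\ref{eq:ring}) is
\begin{equation}
\mathcal{F}_{\ell\ell'}=
\langle\sqrt{\eta}\,\alpha_{\ell}|E|\sqrt{\eta}\,\alpha_{\ell'}\rangle\,
\langle\sqrt{1-\eta}\,\alpha_{\ell}|\sqrt{1-\eta}\,\alpha_{\ell'}\rangle.
\end{equation}
For labels $r$ steps apart, the second factor has modulus at most
$e^{-(1-\eta)r^{2}\Delta^{2}/2}$. We put $\zeta'=4e^{-(1-\eta)\Delta^{2}/2}$,
and may assume $\zeta'<1/4$. By the row-sum bound, the matrix is within
$\zeta'$ of its diagonal part. For $E=1$, this says that the Gram matrix of
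the $Rd$ coherent states is within $\zeta'$ of the identity.

We orthonormalise these states and repeat the step (\ref{eq:normalise}). On
their span, the operator for every outcome is then within $4\zeta'$ of the
diagonal operator with entries $\mathcal{F}_{\ell\ell}$. For each setting and
each $\ell$, these entries form a probability distribution over the outcomes.
The diagonal operators at all sites thus define a local hidden variable
model, with the labels $\ell$ as hidden variables. Its local randomness can
be fixed in advance, so that it satisfies dMR. Each of its probabilities is
within $4L\zeta'$ of $P_{cat}$, which proves (\ref{eq:classical}).

\end{widetext}

\end{document}
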